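\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the exact complexity of the kinetic Langevin Monte Carlo algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The kinetic Langevin Monte Carlo algorithm (KLMC) samples from a density $e^{-f}$ on $\RR^p$ by freezing the gradient of $f$ in the kinetic Langevin diffusion. For $m$-strongly convex $f$ with $M$-Lipschitz gradient, Dalalyan and Riou-Durand showed that, for large friction, about $\varkappa^2+\varkappa^{3/2}\sqrt p/\varepsilon$ iterations give Wasserstein error $\varepsilon/\sqrt m$, where $\varkappa=M/m$. We determine the worst-case behavior of this algorithm up to universal constants, for every friction $\gamma>0$ and every step-size $h$ below a constant multiple of the stability threshold. The bias is of order $(Mh/\gamma)\sqrt{p/m}$ and the rate of convergence is of order $\gamma\wedge(m/\gamma)$. As a consequence, the optimally tuned KLMC needs exactly of the order of $\varkappa(\sqrt p/\varepsilon)\log(\sqrt p/\varepsilon)$ iterations. The lower bound on the bias is attained by a non-Gaussian target and exceeds the Gaussian bias by a factor $\sqrt\varkappa$. Our method also reduces the known complexity of the second-order KLMC by a factor $\sqrt\varkappa$, up to logarithms.
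\end{abstract}

\section{Introduction}

A standard way of sampling from a density $\pi\propto e^{-f}$ on $\RR^p$ is to discretize a diffusion that leaves $\pi$ invariant. The cost of such a method depends on how fast the diffusion forgets its starting point and on how much the discretization distorts its equilibrium. Both effects depend on tuning parameters, and a good choice of these parameters requires sharp bounds on both.

We work with the class $\cC_{m,M}$ of twice continuously differentiable functions satisfying $mI_p\preceq\nabla^2f\preceq MI_p$, where $0<m\le M$, and we set $\varkappa=M/m$. The kinetic Langevin diffusion with friction $\gamma>0$ is
\begin{equation}\label{kinetic}
dX_t=V_t\,dt,\qquad dV_t=-\big(\gamma V_t+\nabla f(X_t)\big)\,dt+\sqrt{2\gamma}\,dW_t .
\end{equation}
Its invariant law is $\mu_*=\pi\otimes\cN$, where $\cN=\cN(0,I_p)$. A mass parameter would only change the time scale, so we omit it. \citet{Cheng} proposed to freeze the gradient on intervals of length $h$ and to integrate the remaining linear equation exactly. This is the KLMC algorithm. Let $\nu_k$ be the law of its $k$th position. \citet[Theorem 2]{DRD} proved that, if $\gamma\ge\sqrt{m+M}$ and $h\le m/(4\gamma M)$, then
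\begin{equation}\label{old}
W_2(\nu_k,\pi)\le\sqrt2\Big(1-\frac{0.75\,mh}{\gamma}\Big)^kW_2(\nu_0,\pi)+\frac{Mh\sqrt{2p}}{m}.
\end{equation}
Up to a logarithm, the error $\varepsilon/\sqrt m$ is thus reached in $\varkappa^2+\varkappa^{3/2}\sqrt p/\varepsilon$ iterations.

Two recent results call for a new look at \eqref{old}. \citet{Lu} proved that the diffusion converges in relative entropy at the rate $\sqrt m$ when $\gamma\asymp\sqrt m$, a friction that \eqref{old} does not allow. \citet{PW} proved that the overdamped Langevin Monte Carlo algorithm (LMC) needs only about $\varkappa\sqrt p/\varepsilon$ iterations, which is fewer than \eqref{old} guarantees for the KLMC. This leads to the following questions.
\begin{itemize}
\item[\bf Q1.] How large is the error of the KLMC for arbitrary friction and step-size?
\item[\bf Q2.] What is its complexity under the best tuning? Can a small friction make the dependence on $\varkappa$ sublinear?
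\item[\bf Q3.] Does a small friction improve the guarantees for the second-order KLMC?
\end{itemize}
Section~\ref{sec:upper} gives an upper bound valid for all $\gamma>0$. Section~\ref{sec:lower} gives matching lower bounds, which settles Q1 and Q2. Section~\ref{sec:second} answers Q3. The proofs are in Sections~\ref{sec:small}--\ref{sec:proof2}.

We write $|\cdot|$ for the Euclidean and Frobenius norms, and $\|\cdot\|$ for $L^2$ norms. The letters $c,C$ denote positive universal constants, which may change from line to line. Initial laws have finite second moments. We often use Talagrand's inequality \citep{OV}: $mW_2^2(\nu,\pi)\le2\KL(\nu|\pi)$ for every $m$-strongly log-concave $\pi$.

\section{Error bound for the KLMC at arbitrary friction}\label{sec:upper}

Let $\tau=\tau(t)=h\lfloor t/h\rfloor$ and consider the equation
\begin{equation}\label{sde}
dX_t=V_t\,dt,\qquad dV_t=-(\gamma V_t+G_t)\,dt+\sqrt{2\gamma}\,dW_t,\qquad (X_0,V_0)\sim\nu_0\otimes\cN .
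\end{equation}
The KLMC is the sequence $(\vartheta_k,v_k)=(X_{kh},V_{kh})$ obtained for $G_t=\nabla f(X_\tau)$. Put $\psi_0(t)=e^{-\gamma t}$ and $\psi_{j+1}(t)=\int_0^t\psi_j$, and abbreviate $\psi_j=\psi_j(h)$. Then
\begin{equation}\label{klmc}
\begin{aligned}
\vartheta_{k+1}&=\vartheta_k+\psi_1v_k-\psi_2\nabla f(\vartheta_k)+\xi'_{k+1},\\
v_{k+1}&=\psi_0v_k-\psi_1\nabla f(\vartheta_k)+\xi_{k+1},
\end{aligned}
\end{equation}
where the $(\xi'_k,\xi_k)$ are iid, centered and nondegenerate Gaussian vectors. All our bounds are expressed through the two quantities
\[
\delta=\frac{Mh}{\gamma},\qquad\beta=\gamma\wedge\frac m\gamma .
\]

\begin{theorem}\label{th:upper}
Let $f\in\cC_{m,M}$. For every $\gamma>0$, every $h\le\gamma/(10M)$ and every $k\ge0$,
\begin{equation}\label{new}
W_2(\nu_k,\pi)\le CA\,e^{-\beta kh/26}\,W_2(\nu_0,\pi)+C\,\frac{Mh}{\gamma}\sqrt{\frac pm},
\qquad A^2=1\vee\frac{M^{3/2}}{\gamma\,(m\vee\gamma^2)} .
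\end{equation}
\end{theorem}

For the frictions covered by \eqref{old}, we have $A=1$ and $\beta=m/\gamma$. Up to universal constants, Theorem~\ref{th:upper} improves on \eqref{old} in three ways.
\begin{itemize}
\item The bias is divided by $\gamma/\sqrt m\ge\sqrt\varkappa$.
\item The largest admissible step-size is multiplied by $\gamma^2/m\ge\varkappa$. In particular $\gamma h$ may be arbitrarily large. Letting $\gamma\to\infty$ with $h/\gamma$ fixed gives the order of the bias found for the LMC by \citet{PW}.
\item There is no condition on the friction.
\end{itemize}
For any $\gamma\ge\sqrt m$, the choice $\delta=c\,(1\wedge\varepsilon/\sqrt p)$ yields $W_2(\nu_k,\pi)\le\varepsilon/\sqrt m$ as soon as
\begin{equation}\label{iter}
k\ge C\varkappa\Big(1\vee\frac{\sqrt p}{\varepsilon}\Big)\log\frac{CA\sqrt m\,W_2(\nu_0,\pi)}{\varepsilon}.
\end{equation}
Here $A\le\varkappa^{3/4}$.

The proof splits at $\gamma=3\sqrt M$. Below this value, we follow the relative entropy corrected by $\frac12W_2^2$ and its time derivative, as in \citet{Lu}. Treating the frozen gradient as an arbitrary perturbation of the force would lose a factor $\gamma/\sqrt m$. We avoid this loss by showing that the second derivative of $W_2^2$ feels the perturbation only through a Bregman divergence of $f$. Above $3\sqrt M$, we use a synchronous coupling and split the local error into a telescoping term and a martingale increment, as \citet{PW} did for the LMC. Their construction relies on the spectral theorem, which is not available for the non-reversible process \eqref{kinetic}. We replace it by a resolvent estimate on the imaginary axis.

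\section{Lower bounds and the complexity of the KLMC}\label{sec:lower}

The next result shows that the bias, the rate and the range of step-sizes in Theorem~\ref{th:upper} are all of optimal order, for every friction.

\begin{theorem}\label{th:lower}
There is a universal constant $\varkappa_0$ such that the following holds for all $p\ge2$, $\varkappa\ge\varkappa_0$ and $\gamma,h>0$.
\begin{itemize}
\item[(a)] There is an infinitely differentiable $f\in\cC_{m,M}$ such that, for every $\nu_0$,
\[
\liminf_{k\to\infty}W_2(\nu_k,\pi)\ge c\,\Big(\frac{Mh}{\gamma}\wedge1\Big)\sqrt{\frac pm}.
\]
\item[(b)] If $h>6\gamma/M$ and $f(\theta)=M|\theta|^2/2$, then $W_2(\nu_k,\pi)\to\infty$.
\item[(c)] If $h\le\gamma/(10M)$, $f(\theta)=m|\theta|^2/2$ and $\nu_0$ is a translate of $\pi$, then for every $K$,
\[
\sup_{k\ge K}W_2(\nu_k,\pi)\ge\tfrac13e^{-9\beta Kh}\,W_2(\nu_0,\pi).
\]
\end{itemize}
\end{theorem}

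Part (a) cannot be seen on Gaussian targets. Indeed, Theorem~\ref{th:upper} applied to each eigendirection bounds their bias by $C\delta\sqrt{p/M}$, which is $\sqrt\varkappa$ times smaller. The mechanism behind (a) is as follows. Freezing the gradient inflates the variance of a stiff coordinate by a relative amount of order $\delta$. A cubic interaction turns this excess variance into a force acting on a soft coordinate, which is then displaced by about $\delta/\sqrt m$.

Let $K_\varepsilon$ be the smallest integer $K$ for which some pair $(\gamma,h)$ guarantees $W_2(\nu_k,\pi)\le\varepsilon/\sqrt m$ for all $k\ge K$, all $f\in\cC_{m,M}$ and all $\nu_0$ with $W_2(\nu_0,\pi)\le\sqrt{p/m}$. The last condition is met by the point mass at the minimizer of $f$.

\begin{corollary}\label{cor}
For $p\ge2$, $\varkappa\ge\varkappa_0$ and $0<\varepsilon\le c\sqrt p$,
\[
c\,\varkappa\,\frac{\sqrt p}{\varepsilon}\log\frac{\sqrt p}{\varepsilon}\;\le\;K_\varepsilon\;\le\;C\,\varkappa\,\frac{\sqrt p}{\varepsilon}\log\frac{\sqrt p}{\varepsilon}.
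\]
\end{corollary}

\begin{proof}
The upper bound is \eqref{iter} with $\gamma=\sqrt M$. Conversely, let $(\gamma,h,K)$ have the required property. Part (a) forces $\delta\le C\varepsilon/\sqrt p\le1/10$. Part (c) then gives $9\beta Kh\ge\log(\sqrt p/(3\varepsilon))$. It remains to note that $\beta h\le\delta/\varkappa$.
\end{proof}

Thus no tuning makes the KLMC faster, in the worst case, than the bound known for the LMC. Lowering the friction from $\sqrt M$ to $\sqrt m$ speeds up the diffusion by a factor $\sqrt\varkappa$, but the step-size has to shrink by the same factor.

\section{Bounds in relative entropy and the second-order KLMC}\label{sec:second}

The second-order KLMC of \citet[Sections 4 and 9.1]{DRD}, or KLMC2, is the scheme \eqref{sde} with
\begin{equation}\label{klmc2}
G_t=\nabla f(X_\tau)+\nabla^2f(X_\tau)\Big(\psi_1(t-\tau)V_\tau+\sqrt{2\gamma}\int_\tau^t\psi_1(t-s)\,dW_s\Big).
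\end{equation}

\begin{theorem}\label{th:kl}
Let $f\in\cC_{m,M}$, $\gamma=\sqrt m$ and $h\le c\sqrt m/M$. The KLMC satisfies
\[
\KL(\nu_k|\pi)\le2e^{-\sqrt m\,kh/13}\,\KL(\nu_0|\pi)+52\,\frac{M^2h^2p}{m}.
\]
If, in addition, $\nabla^2f$ is $M_2$-Lipschitz for the spectral norm, then the KLMC2 satisfies
\[
\KL(\nu_k|\pi)\le2e^{-\sqrt m\,kh/13}\,\KL(\nu_0|\pi)+C\,\frac{Q^2h^4}{m},\qquad Q=M_2p+M^{3/2}\sqrt p .
\]
\end{theorem}

If $\nu_0$ is the Gaussian law with covariance $I_p/M$ centered at the minimizer of $f$, then $\KL(\nu_0|\pi)\le\frac p2\log\varkappa$. Up to a logarithm, the KLMC2 then reaches $\KL\le\varepsilon^2/2$, and hence $W_2\le\varepsilon/\sqrt m$, in
\[
\varkappa+N_\varepsilon\quad\text{iterations},\qquad N_\varepsilon=\big(Q/(m^{3/2}\varepsilon)\big)^{1/2}.
\]
Under the same assumptions on $f$, Theorem 3 of \citet{DRD} requires at least $\varkappa^2+\sqrt\varkappa\,N_\varepsilon$ iterations, and it needs the extra restriction $h\le m/(4\sqrt{5p}\,M_2)$. We do not claim that our bound for the KLMC2 is optimal.

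\section{Related work}

The coupling analysis of the KLMC was continued by \citet{SZ} and \citet{LPW}. \citet{Kim} extended it up to the overdamped limit. These works require a friction of order at least $\sqrt M$. Guarantees in relative entropy and R\'enyi divergence were given by \citet{Zhang23}, \citet{ACZ} and \citet{Zhang26}. To our knowledge, $\varkappa^{3/2}\sqrt p/\varepsilon$ is the best complexity stated so far for the KLMC on $\cC_{m,M}$. We know of no earlier bound on its bias of the order \eqref{new} for all frictions, and of no lower bound of this order. \citet{PBM} give a sharp analysis for Gaussian targets. \citet{BR} proves a non-acceleration result for Strang splittings, which concerns their mixing time rather than their bias.

In continuous time, the rate $\sqrt m$ is due to \citet{CLW} in $L^2$ and to \citet{Lu} in relative entropy; see also \citet{Mon}. Our Lyapunov function is a variant of Lu's, and Lemma~\ref{lem:acc} is a version of his key inequality, with an arbitrary adapted force and a different proof. For the single scale $\gamma\asymp\sqrt m$, the upper bound is a rather direct extension of his work. The use of a Bregman divergence to control a frozen gradient goes back to \citet{DMM}. The shift used in Section~\ref{sec:end} is in the spirit of \citet{GW}, and the test functions in Lemma~\ref{lem:res} are inspired by \citet{DMS}.

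Our lower bounds concern the KLMC and not the sampling problem itself. Other algorithms have smaller complexity: see \citet{SL}, \citet{ACZ}, \citet{CCRZ} and \citet{CCLZ}, and \citet{OAI} for the query complexity at bounded condition number.

\section{Conclusion}

The answer to Q1 is that the worst-case bias of the KLMC is of order $(Mh/\gamma)\sqrt{p/m}$ and its rate is of order $\gamma\wedge(m/\gamma)$. The answer to Q2 is that its complexity is linear in $\varkappa$. Up to a logarithm, all frictions $\gamma\ge\sqrt m$ are equally good. The answer to Q3 is positive. The table gives the numbers of iterations, up to logarithmic factors, for $\varepsilon\le c\sqrt p$.
\begin{center}
\begin{tabular}{l|c|c|c}
\toprule
&\citet{DRD}&Our upper bound&Our lower bound\\
\midrule
KLMC&$\varkappa^2+\varkappa^{3/2}\sqrt p/\varepsilon$&$\varkappa\sqrt p/\varepsilon$&$\varkappa\sqrt p/\varepsilon$\\
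KLMC2&$\varkappa^2+\sqrt\varkappa\,N_\varepsilon$&$\varkappa+N_\varepsilon$&none\\
\bottomrule
\end{tabular}
\end{center}
We have not optimized the universal constants, nor the prefactor $A$ for $\gamma<\sqrt M$. The exact complexity of the KLMC2 remains open.

\section{Proof of the upper bound for $\gamma\le3\sqrt M$}\label{sec:small}

Let $(X,V)$ solve the equation in \eqref{sde}, where $G$ is adapted to a filtration $(\cF_t)$ for which $W$ is a Brownian motion. We assume that $t\mapsto G_t$ is right-continuous and locally bounded in $L^2$. Let $\mu_t$ be the law of $(X_t,V_t)$ and $\rho_t$ the law of $X_t$. Define
\[
H=\KL(\mu_t|\mu_*),\qquad H_x=\KL(\rho_t|\pi),\qquad H_v=H-H_x,\qquad w=\tfrac12W_2^2(\rho_t,\pi).
\]
Thus $H_v$ is the expected relative entropy, with respect to $\cN$, of the law of $V_t$ given $X_t$. Talagrand's inequality, used conditionally on $X_t$ for the last two bounds, gives
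\begin{equation}\label{tal}
mw\le H_x,\qquad\|\E[V_t|X_t]\|^2\le2H_v,\qquad\|V_t\|\le\sqrt p+\sqrt{2H_v}.
\end{equation}
The error in the force is measured by
\[
e_t=\nabla f(X_t)-G_t,\qquad\Gamma_t=\E\sup_{y}\big\{f(X_t)-f(y)-\ip{G_t}{X_t-y}\big\}.
\]
Strong convexity gives $\Gamma_t\le\|e_t\|^2/(2m)$. For the KLMC, the supremum is attained at $y=X_\tau$, and so
\begin{equation}\label{breg}
\Gamma_t\le\tfrac M2\|X_t-X_\tau\|^2 .
\end{equation}

We call the process \emph{regular} if, for $t\in(kh,(k+1)h]$, the law of $(X_t,V_t)$ given $\cF_{kh}$ is Gaussian, with a covariance bounded above and below by deterministic positive definite matrices, locally uniformly in $t$. The KLMC is regular. For a regular process and $t>0$, the laws $\mu_t$ and $\rho_t$ have smooth positive densities. By convexity, the Fisher information of $\mu_t$ is locally bounded on each interval $(kh,(k+1)h]$.

\subsection{Two differential inequalities}

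\begin{lemma}\label{lem:ent}
Let $s\le t$ and $H(s)<\infty$. Then
\begin{equation}\label{gir}
H(t)\le H(s)+\frac1{4\gamma}\int_s^t\|e_r\|^2\,dr .
\end{equation}
If the process is regular, then also $H(t)\le H(s)+\int_s^t\big(-\gamma H_v(r)+\|e_r\|^2/(2\gamma)\big)\,dr$.
\end{lemma}

\begin{proof}
Condition on $\cF_s$. By Girsanov's theorem and the usual localization, the relative entropy of the law of $(X_t,V_t)$ with respect to the transition kernel of \eqref{kinetic} started at $(X_s,V_s)$ is at most $\frac1{4\gamma}\E[\int_s^t|e_r|^2dr\,|\,\cF_s]$. Convexity, the chain rule for relative entropy and the invariance of $\mu_*$ give \eqref{gir}.

For the second claim, let $\ell_t=\log(d\mu_t/d\mu_*)$ and $\bar e_t(x,v)=\E[e_t|X_t=x,V_t=v]$. Between grid points, $\mu_t$ solves the continuity equation with the velocity field $(v,\,-\nabla f+\bar e_t-\gamma\nabla_v\ell_t)$. This field and $\nabla\ell_t$ are bounded in $L^2(\mu_t)$, locally in $t$. Hence $H$ is locally absolutely continuous, and $H'$ is their scalar product in $L^2(\mu_t)$ \citep[Sections 10.3--10.4]{AGS}. The field $(v,-\nabla f)\mu_*$ is divergence-free and contributes zero. With norms in $L^2(\mu_t)$, we get
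\[
H'\le-\gamma\|\nabla_v\ell_t\|^2+\|e_t\|\,\|\nabla_v\ell_t\|\le-\frac\gamma2\|\nabla_v\ell_t\|^2+\frac{\|e_t\|^2}{2\gamma}.
\]
The Gaussian log-Sobolev inequality gives $\|\nabla_v\ell_t\|^2\ge2H_v$. Finally, \eqref{gir} excludes upward jumps of $H$ at the grid points.
\end{proof}

When $H$ is finite, let $T_t$ be the Brenier map from $\rho_t$ to $\pi$, and set
\[
Y_t=T_t(X_t),\qquad q(t)=\E\ip{X_t-Y_t}{V_t}.
\]

\begin{lemma}\label{lem:acc}
On any interval where $H$ is finite, $w$ is continuously differentiable, $w'=q$ and $|q|\le2\sqrt{wH_v}$. If the process is regular, then for $s\le t$ in this interval,
\[
q(t)-q(s)\le\int_s^t\big(-\gamma q+2H_v-H_x+\Gamma\big)(r)\,dr .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: the first derivative.} If $t_n\to t$, the couplings $(X_t,Y_{t_n})$ of $\rho_t$ and $\pi$ are asymptotically optimal. They therefore converge weakly to the unique optimal plan. This plan is induced by a map and all the $Y_{t_n}$ have the same law, so $Y_{t_n}\to Y_t$ in $L^2$. In particular $q$ is continuous. Since
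\[
\|X_{t'}-Y_{t'}\|^2-\|X_t-Y_{t'}\|^2\le2w(t')-2w(t)\le\|X_{t'}-Y_t\|^2-\|X_t-Y_t\|^2,
\]
we get $w'=q$. The bound on $|q|$ follows from \eqref{tal}.

\textbf{Step 2: a stationary curve starting at $Y_t$.} Fix an interior time $t$ and drop it from the notation. The Brenier map between two positive, locally H\"older densities on $\RR^p$ is a $C^1$ diffeomorphism \citep{CF}. Hence $J=\nabla(T^{-1})$ is continuous, symmetric and positive definite.

Let $S$ be a smooth field of symmetric positive definite matrices, equal to $I_p$ outside a compact set. Below, $S$ and $J$ are evaluated at $Y$. Given $X$, let $U\sim\cN$ be the optimal transport image of $SV$. Then $U$ is $\cF_t$-measurable and independent of $X$. Talagrand's inequality and a linear change of variables give
\[
\|SV-U\|^2\le2H_v+\|SV\|^2-\|V\|^2-2\E\log\det S .
\]
Expanding the square and using $\ip{SV}{U}=\ip{V}{SU}$, we obtain
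\begin{equation}\label{twist}
\|V-SU\|^2\le2H_v-p-2\E\log\det S+\E\tr S^2 .
\end{equation}

Consider the Hamiltonian $\mathcal H(y,\eta)=f(y)+\frac12|S(y)\eta|^2-\log\det S(y)$. Its flow is global and preserves the probability measure proportional to $e^{-\mathcal H}$, which is the law of $(Y,S^{-1}U)$. Let $y_s$ be the position at time $s$ of the flow started from this point. Then $y_s\sim\pi$ for all $s$, $y_0=Y$ and $\dot y_0=SU$. The process $\ddot y_s$ is stationary, continuous and square integrable, so $s\mapsto y_s$ is $C^2$ in $L^2$.

For a compactly supported $C^1$ vector field $\Psi$, the quantity $\E\ip{\Psi(y_s)}{\dot y_s}$ is constant in $s$. Thus $-\E\ip{\Psi(Y)}{\ddot y_0}=\E\tr(\nabla\Psi(Y)S^2)$. Let $\chi_n\uparrow1$ be smooth cutoffs with $\sup|\nabla\chi_n|\to0$, and take $\Psi=\chi_n\cdot(T^{-1}-\mathrm{id})$. By monotone convergence, $\E\tr J<\infty$ and
\begin{equation}\label{ibp}
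-\E\ip{X-Y}{\ddot y_0}=\E\tr(JS^2)-\E\tr S^2 .
\end{equation}

\textbf{Step 3: the second derivative.} As $s\downarrow0$, we have in $L^2$
\[
X_{t+s}=X+sV-\tfrac{s^2}2(\gamma V+G)+N_s+o(s^2),
\]
where $N_s$ is centered, independent of $\cF_t$, and $\|N_s\|^2=O(s^3)$. We use $2w(t+s)\le\|X_{t+s}-y_s\|^2$ and $\E\ip{X-Y}{SU}=0$ to get
\[
w(t+s)\le w+sq+\tfrac{s^2}2\Big(\|V-SU\|^2-\E\ip{X-Y}{\gamma V+G+\ddot y_0}\Big)+o(s^2).
\]
Since $w'=q$, the lower right Dini derivative $D_+q(t)$ is at most the expression in parentheses. By \eqref{twist} and \eqref{ibp},
\[
D_+q\le-\gamma q+2H_v-\E\ip{X-Y}{G}+\E\big[\tr(JS^2)-p-2\log\det S\big].
\]
By uniform approximation, this inequality extends to continuous fields $S$ equal to $I_p$ outside a compact set. Take $S=J^{-\chi_n/2}$. The change of variables formula gives $\log\det J=\log\pi(Y)-\log\rho(X)$, which is integrable, and we have $\tr J^{1-\chi_n}\le p+\tr J$. By dominated convergence, the last expectation tends to
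\[
\E\log\det J=-H_x+\E[f(X)-f(Y)].
\]
Therefore $D_+q\le-\gamma q+2H_v-H_x+\Gamma$ at every interior time. The right-hand side is locally bounded and $q$ is continuous, so this inequality can be integrated.
\end{proof}

\subsection{A Lyapunov function}

Define
\[
\cL=H+\frac\gamma3(q+\gamma w),\qquad\cE_t=\frac{\|e_t\|^2}{2\gamma}+\frac\gamma3\Gamma_t .
\]
By Lemma~\ref{lem:acc}, $\frac\gamma3|q|\le\frac{\gamma^2}6w+\frac23H_v$. Together with \eqref{tal}, this gives
\begin{equation}\label{equiv}
\frac{m\vee\gamma^2}{6}\,w\le H_x+\frac{\gamma^2}6w\le\cL\le\frac53H+\frac{\gamma^2}2w\le\frac{13\gamma}{6\beta}H .
\end{equation}

\begin{proposition}\label{prop}
Consider a regular process with $\gamma h\le1$. Let $t_0$ be a grid point with $H(t_0)<\infty$. Assume that, for some $B\ge0$,
\begin{equation}\label{cond}
\cE_t\le\gamma B+\frac{\gamma}{12h}\int_\tau^tH(s)\,ds,\qquad t\ge t_0 .
\end{equation}
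Then $\cL(kh)\le e^{-\beta(kh-t_0)/13}\cL(t_0)+13B\gamma/\beta$ for $kh\ge t_0$, and $\liminf_kH(kh)\le6B$.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:ent} and \ref{lem:acc} give
\begin{equation}\label{lyap}
d\cL\le\big(-\tfrac\gamma3H+\cE\big)\,dt .
\end{equation}
Let $\lambda=\beta/13$. By \eqref{equiv}, $\lambda\cL\le\gamma H/6$, so $d(e^{\lambda t}\cL)\le e^{\lambda t}(-\frac\gamma6H+\cE)\,dt$. Since $e^{\lambda h}\le2$, Fubini's theorem and \eqref{cond} give
\[
\int_{t_0}^{kh}e^{\lambda t}\cE_t\,dt\le\frac{\gamma B}{\lambda}e^{\lambda kh}+\frac\gamma6\int_{t_0}^{kh}e^{\lambda t}H(t)\,dt .
\]
This proves the first claim.

Integrating \eqref{lyap} without weight gives $\frac\gamma4\int_{t_0}^{kh}H\le\cL(t_0)+\gamma Bkh$. Hence the averages $a_k=h^{-1}\int_{kh}^{(k+1)h}H$ satisfy $\liminf a_k\le4B$. By \eqref{gir} and \eqref{cond}, $H((k+1)h)\le\frac{13}{12}a_k+B$, and the second claim follows.
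\end{proof}

Consider now the KLMC with $\gamma\le3\sqrt M$ and $\delta\le1/10$. Then $\gamma h=\delta\gamma^2/M<1$. By \eqref{tal}, $\|X_t-X_\tau\|^2\le2h^2p+4h\int_\tau^tH$. By \eqref{breg},
\begin{equation}\label{check}
\cE_t\le\Big(\frac{M^2}{2\gamma}+\frac{\gamma M}6\Big)\|X_t-X_\tau\|^2\le\frac{2M^2}\gamma\|X_t-X_\tau\|^2\le4\gamma\delta^2p+\frac{8\gamma\delta^2}{h}\int_\tau^tH .
\end{equation}
As $8\delta^2\le1/12$, condition \eqref{cond} holds with $B=4\delta^2p$.

\subsection{The initial condition and the end of the proof}\label{sec:end}

Let $d_0=W_2(\nu_0,\pi)$. Choose an $\cF_0$-measurable $\Delta$ such that $X_0+\Delta\sim\pi$, $\|\Delta\|=d_0$, and $(X_0,\Delta)$ is independent of $V_0$. Let $t_0$ be the first grid point not smaller than $M^{-1/2}$. Since $h\sqrt M\le0.3$, we have $t_0\le2M^{-1/2}$ and $\gamma t_0\le6$. Pick a smooth $\phi:[0,\infty)\to[0,1]$ that vanishes on $[M^{-1/2},\infty)$ and satisfies $\phi(0)=1$, $\phi'(0)=0$, $|\phi'|\le C\sqrt M$ and $|\phi''|\le CM$. The process
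\[
\tilde X_t=X_t+\phi(t)\Delta,\qquad\tilde V_t=V_t+\phi'(t)\Delta
\]
starts from $\mu_*$ and coincides with $(X,V)$ from time $t_0$ on. It solves the equation in \eqref{sde} with the force $\tilde G=G-(\phi''+\gamma\phi')\Delta$. We mark the quantities attached to it with a tilde.

By \eqref{gir}, $\bar H=\sup_{t\le t_0}\tilde H(t)$ is finite. For $t\le t_0$, \eqref{tal} gives $\|V_t\|\le\sqrt p+\sqrt{2\bar H}+C\sqrt M\,d_0$. Hence
\[
\|\tilde e_t\|\le M\|X_t-X_\tau\|+CMd_0\le\gamma\delta\big(\sqrt p+\sqrt{2\bar H}\big)+CMd_0 .
\]
Inserting this in \eqref{gir}, we get $\bar H\le\gamma t_0\delta^2\bar H+Ct_0(\gamma\delta^2p+M^2d_0^2/\gamma)$. Since $\gamma t_0\delta^2\le0.06$,
\[
\bar H\le C\big(\delta^2p+M^{3/2}d_0^2/\gamma\big).
\]
From $\tilde w(0)=0$ and $|\tilde w'|\le2(\tilde w\bar H)^{1/2}$, we deduce that $\tilde w\le t_0^2\bar H$ on $[0,t_0]$. By \eqref{equiv}, $\tilde\cL\le20\bar H$ on this interval.

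For $kh\ge t_0$, Proposition~\ref{prop} and \eqref{equiv} now give
\[
W_2^2(\nu_k,\pi)\le\frac{12}{m\vee\gamma^2}\Big(20\bar He^{-\beta(kh-t_0)/13}+52\,\delta^2p\,\frac\gamma\beta\Big).
\]
For $kh<t_0$, we have $W_2^2(\nu_k,\pi)\le2d_0^2+4\tilde w(kh)\le2d_0^2+C\bar H/(m\vee\gamma^2)$. Since $\beta t_0\le2$ and $\gamma/\beta=(m\vee\gamma^2)/m$, both bounds imply \eqref{new}.\qed

\section{Proof of the upper bound for $\gamma>3\sqrt M$}\label{sec:large}

Let $\bar Z=(\bar X,\bar V)$ be a stationary solution of \eqref{kinetic}. Let $\cA$ be the generator of its semigroup $(P_t)$ on the complex space $L^2(\mu_*)$. Since $f$ is locally Lipschitz and bounded below, $C_c^\infty$ is a core for $\cA$ \citep{CG}. By approximation, It\^o's formula holds for every $R$ in the domain of $\cA$, and
\begin{equation}\label{energy}
-\mathrm{Re}\ip{\cA R}{R}=\gamma\|\nabla_vR\|^2 .
\end{equation}
Operators act coordinatewise on vector fields. Put $F(x,v)=\nabla^2f(x)v$, so that $\cA\nabla f=F$ and $\|F\|^2\le M^2p$. Gaussian integration by parts gives
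\begin{equation}\label{dual}
|\ip{R}{F}|\le\|\nabla_vR\|\,\|F\|,
\end{equation}
and the same holds for each coordinate.

\subsection{Decomposition of the local error}

\begin{lemma}\label{lem:res}
For every real $\xi\ne0$, the equation $(i\xi+\cA)R_\xi=-F$ has a solution such that $R_{-\xi}=\overline{R_\xi}$ and
\[
\|\nabla_vR_\xi\|^2\le\frac{M^2p}{\gamma^2},\qquad\|R_\xi\|^2\le C\Big(1+\frac\gamma{|\xi|}\Big)\frac{M^2p}{\gamma^2}.
\]
\end{lemma}

\begin{proof}
For $\gamma^2>M$, two solutions of \eqref{kinetic} driven by the same noise approach each other exponentially fast \citep[proof of Proposition 1]{DRD}. As $\nabla f$ is Lipschitz and centered, $\|P_t\nabla f\|$ decays exponentially. Therefore
\[
R_\xi=-\nabla f-i\xi\int_0^\infty e^{i\xi t}P_t\nabla f\,dt
\]
is well defined, and it solves the equation.

Fix a coordinate, and write $R$ and $F$ for the corresponding scalar functions. By \eqref{energy} and \eqref{dual}, $\|\nabla_vR\|\le\|F\|/\gamma$. Let $R_0(x)$ be the average of $R(x,\cdot)$ under $\cN$. The Gaussian Poincar\'e inequality gives $\|R-R_0\|\le\|F\|/\gamma$. It remains to bound $R_0$.

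Let $\cD=-\Delta+\nabla f\cdot\nabla$ and $a>0$. For $\varphi\in C_c^\infty(\RR^p)$, set $\chi=(a^2+\cD)\varphi$. Then $\|\chi\|^2=a^4\|\varphi\|^2+2a^2\|\nabla\varphi\|^2+\|\cD\varphi\|^2$. Bochner's formula and the convexity of $f$ give $\|\nabla^2\varphi\|\le\|\cD\varphi\|$. Hence
\[
\|\nabla\varphi\|\le\|\chi\|/a,\qquad\|\nabla^2\varphi\|\le\|\chi\|.
\]
The formal adjoint of $\cA$ is $\cA^\dagger=-v\cdot\nabla_x+\nabla f\cdot\nabla_v+\gamma(\Delta_v-v\cdot\nabla_v)$. For $b=a^2/(i\xi)$ and $\Psi=v\cdot\nabla\varphi+b\varphi$, we compute
\[
(i\xi+\cA^\dagger)\Psi=\chi+(i\xi-\gamma-b)\,v\cdot\nabla\varphi-\big(v^\top\nabla^2\varphi\,v-\Delta\varphi\big).
\]
The last two terms are centered in $v$, and the last one has norm $\sqrt2\|\nabla^2\varphi\|$. Moreover,
\[
\int R\,(i\xi+\cA^\dagger)\Psi\,d\mu_*=-\int F\Psi\,d\mu_*,
\]
which has modulus at most $\|F\|\|\nabla\varphi\|$. Consequently,
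\[
\Big|\int R_0\chi\,d\pi\Big|\le\frac{\|F\|}\gamma\Big(\frac{|\xi|+2\gamma+a^2/|\xi|}{a}+\sqrt2\Big)\|\chi\|.
\]
Since $\cD$ is essentially self-adjoint on $C_c^\infty$, the functions $\chi$ are dense in $L^2(\pi)$. The choice $a^2=|\xi|(|\xi|+2\gamma)$ gives $\|R_0\|\le\big(2\sqrt{1+2\gamma/|\xi|}+\sqrt2\big)\|F\|/\gamma$. Summing over the coordinates completes the proof.
\end{proof}

Put $\epsilon_t=\nabla f(\bar X_t)-\nabla f(\bar X_\tau)$, and note that $\|\epsilon_t\|\le Mh\sqrt p$.

\begin{lemma}\label{lem:dec}
If $\gamma>3\sqrt M$ and $\delta\le1/10$, there is a vector field $u\in L^2(\mu_*)$ such that
\[
\int_{kh}^{(k+1)h}\epsilon_t\,dt=u(\bar Z_{kh})-u(\bar Z_{(k+1)h})+\zeta_{k+1},\qquad\E[\zeta_{k+1}|\cF_{kh}]=0,
\]
with $\|u\|^2\le Ch^2Mp$ and $\|\zeta_{k+1}\|^2\le Ch^3M^2p/\gamma$.
\end{lemma}

\begin{proof}
By stationarity, we may take $k=0$. Since $\frac d{dt}\nabla f(\bar X_t)=F(\bar Z_t)$,
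\[
\int_0^h\epsilon_t\,dt=\frac h2\big(\nabla f(\bar X_h)-\nabla f(\bar X_0)\big)+\int_0^h\Big(\frac h2-t\Big)F(\bar Z_t)\,dt .
\]
The first term is already telescoping, and $\|\nabla f\|^2=\int\Delta f\,d\pi\le Mp$.

To treat the second term, let $\omega(t)=\sum_{n\ne0}c_ne^{i\xi_nt}$ be a real trigonometric polynomial, with $\xi_n=2\pi n/h$. Set $u_t=\sum_nc_ne^{i\xi_nt}R_{\xi_n}$. Then $u_h=u_0$ and $(\partial_t+\cA)u_t=-\omega(t)F$. It\^o's formula gives
\[
\int_0^h\omega(t)F(\bar Z_t)\,dt=u_0(\bar Z_0)-u_0(\bar Z_h)+\zeta,\qquad\zeta=\sqrt{2\gamma}\int_0^h\nabla_vu_t(\bar Z_t)\,dW_t .
\]
By Parseval's identity and Lemma~\ref{lem:res},
\[
\|\zeta\|^2\le\frac{2M^2p}\gamma\int_0^h\omega^2,\qquad\int_0^h\|u_t\|^2dt\le C(1+\gamma h)\frac{M^2p}{\gamma^2}\int_0^h\omega^2 .
\]
By \eqref{energy} and \eqref{dual},
\[
\frac d{dt}\|u_t\|^2=2\gamma\|\nabla_vu_t\|^2-2\omega\ip{u_t}{F}\ge-\frac{\omega^2M^2p}{2\gamma}.
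\]
We integrate this from $0$ to $t$ and average over $t\in[0,h]$, which gives
\[
\|u_0\|^2\le C(1+\gamma h)\frac{M^2p}{\gamma^2h}\int_0^h\omega^2 .
\]
The linear map $\omega\mapsto(u_0,\zeta)$ therefore extends continuously to all $\omega\in L^2(0,h)$ with zero mean. For $\omega(t)=h/2-t$, we have $\int_0^h\omega^2=h^3/12$. Since $(1+\gamma h)M/\gamma^2=M/\gamma^2+\delta\le1$, the field $u=u_0-\frac h2\nabla f$ has the required properties.
\end{proof}

\subsection{Synchronous coupling}

Drive the KLMC and $\bar Z$ by the same Brownian motion, with $\bar V_0=V_0$ and $\|X_0-\bar X_0\|=d_0=W_2(\nu_0,\pi)$. Set
\[
x_k=X_{kh}-\bar X_{kh},\qquad y_k=V_{kh}-\bar V_{kh},\qquad g_k=\nabla f(X_{kh})-\nabla f(\bar X_{kh}),
\]
and $D_k=\E\ip{x_k}{g_k}$. Strong convexity and cocoercivity give $m\|x_k\|^2\le D_k$ and $\|g_k\|^2\le MD_k$. Write $\eta=h/\gamma$, $\sigma=M/\gamma^2<1/9$ and $\alpha=1-e^{-\gamma h}$. Then $\gamma^{-2}\le\eta/\alpha\le\eta+\gamma^{-2}$.

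On the $k$th interval, $\frac d{dt}(V_t-\bar V_t)=-\gamma(V_t-\bar V_t)-g_k+\epsilon_t$. Thus $\|y_{k+1}\|\le(1-\alpha)\|y_k\|+\alpha(\|g_k\|+Mh\sqrt p)/\gamma$, and by convexity of the square,
\begin{equation}\label{vel}
\|y_{k+1}\|^2\le(1-\alpha)\|y_k\|^2+2\alpha(\sigma D_k+\delta^2p).
\end{equation}
Next, let $r_k=(y_k+u(\bar Z_{kh}))/\gamma$ and $z_k=x_k+r_k$. By Lemma~\ref{lem:dec},
\[
z_{k+1}=z_k-\eta g_k+\zeta_{k+1}/\gamma,\qquad\|\zeta_{k+1}\|^2/\gamma^2\le C\eta\delta^2p,\qquad M\|u\|^2/\gamma^2\le C\delta^2p .
\]
We also have $\eta^2\|g_k\|^2\le\eta\delta D_k$ and
\[
2|\E\ip{r_k}{g_k}|\le\tfrac12D_k+2M\|r_k\|^2\le\tfrac12D_k+4\sigma\|y_k\|^2+C\delta^2p .
\]
As $\zeta_{k+1}$ is conditionally centered, it follows that
\begin{equation}\label{pos}
\|z_{k+1}\|^2\le\|z_k\|^2-\eta\big(\tfrac32-\delta\big)D_k+4\eta\sigma\|y_k\|^2+C\eta\delta^2p .
\end{equation}
Let $\Phi_k=\|z_k\|^2+(\eta/\alpha)\|y_k\|^2$. Since $\frac32-\delta-2\sigma\ge1$ and $1-4\sigma\ge\frac12$, inequalities \eqref{vel} and \eqref{pos} give
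\begin{equation}\label{diss}
\Phi_{k+1}\le\Phi_k-\eta\big(D_k+\tfrac12\|y_k\|^2\big)+C\eta\delta^2p .
\end{equation}
On the other hand,
\[
m\Phi_k\le3D_k+(4\sigma+\delta)\|y_k\|^2+C\delta^2p\le3\big(D_k+\tfrac12\|y_k\|^2\big)+C\delta^2p .
\]
Hence $\Phi_{k+1}\le(1-m\eta/3)\Phi_k+C\eta\delta^2p$, and so $\Phi_k\le e^{-\beta kh/3}\Phi_0+C\delta^2p/m$. Finally, $\Phi_0\le2d_0^2+C\delta^2p/M$ and $\|x_k\|^2\le3\Phi_k+C\delta^2p/M$. This proves \eqref{new} and completes the proof of Theorem~\ref{th:upper}.\qed

\section{Proofs of the lower bounds}\label{sec:prooflower}

We use the elementary relations
\[
\gamma\psi_1=1-\psi_0,\qquad h=\gamma\psi_2+\psi_1,\qquad\psi_2\le h\psi_1,\qquad2\psi_0\psi_2\le\psi_1^2\le2\psi_2 .
\]
The last pair follows from $\psi_1^2=2\int_0^h\psi_0(t)\psi_1(t)\,dt$. The covariance of $\xi'_k$ in \eqref{klmc} is $(2\psi_2-\psi_1^2)I_p$.

\subsection{Proof of parts (b) and (c)}

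For $f(\theta)=\lambda|\theta|^2/2$, each coordinate of \eqref{klmc} follows a linear recursion with matrix
\[
\mathbf B=\begin{bmatrix}1-\lambda\psi_2&\psi_1\\-\lambda\psi_1&\psi_0\end{bmatrix},\qquad\det\mathbf B\ge\psi_0+\tfrac12\lambda\psi_1^2 .
\]
If the spectral radius of $\mathbf B$ exceeds $1$, then the first row of $\mathbf B^k$ is unbounded, because $\psi_1\ne0$. As the noise is nondegenerate, the variance of $\vartheta_k$ then tends to infinity. If the spectral radius is at most $1$, then $\det\mathbf B\le1$ and $\tr\mathbf B\ge-2$. These inequalities imply $\lambda\psi_1/\gamma\le2$ and $\lambda\psi_2\le4$, and hence $\lambda h/\gamma\le6$. This proves (b).

For (c), take $\lambda=m$ and let $b_k=(\mathbf B^k)_{11}$. Comparing the means gives $W_2(\nu_k,\pi)\ge|b_k|\,W_2(\nu_0,\pi)$. By Theorem~\ref{th:upper}, the spectral radius of $\mathbf B$ is at most $1$.

Suppose first that $\gamma\le3\sqrt m$, so that $\gamma\le9\beta$. The Cayley--Hamilton theorem for $\mathbf B^K$ gives
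\[
e^{-\gamma Kh}\le(\det\mathbf B)^K=\tr(\mathbf B^K)\,b_K-b_{2K}\le3\sup_{k\ge K}|b_k|,
\]
as required.

Suppose now that $\gamma>3\sqrt m$, so that $\beta=m/\gamma$. The characteristic polynomial of $\mathbf B$ is positive at $b_1=1-m\psi_2$. At the point $b_1-2m\psi_1/\gamma\ge1-2\beta h$, it equals
\[
m\psi_1^2\Big(-1+\frac{2m\psi_2}{\gamma\psi_1}+\frac{4m}{\gamma^2}\Big)\le m\psi_1^2\Big(-1+\frac15+\frac49\Big)<0 .
\]
So it has a root $r_1\in(1-2\beta h,b_1)$. The other root $r_2$ is positive, since $\det\mathbf B>0$. Then $b_{k+1}-r_1b_k=r_2^k(b_1-r_1)\ge0$, and therefore $b_K\ge r_1^K\ge e^{-3\beta Kh}$.\qed

\subsection{Proof of part (a)}

We first assume that $p=2$, $\varkappa\ge4$ and $\delta\le\delta_0$, where $\delta_0\le1/10$ is a universal constant chosen below.

\textbf{Step 1: the target.} Let $\Lambda=\mathrm{diag}(2m,M/2)$ and $s=\tr\Lambda\in[M/2,M]$. We use the variable $z=(z_1,z_2)=\Lambda^{1/2}\theta$. Fix a smooth function $\chi$ on $\RR^2$ with compact support, equal to $1$ on the unit disc. For $R\ge1$, define
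\[
f(\theta)=\tfrac12|z|^2-R^{-2}g(z),\qquad g(z)=z_1z_2^2\,\chi(z/R).
\]
By scaling, $|\nabla^2g|\le C_0R$ with $C_0$ universal. For $R\ge2C_0$, we thus have
\[
\tfrac12\Lambda\preceq(1-C_0/R)\Lambda\preceq\nabla^2f\preceq(1+C_0/R)\Lambda\preceq\tfrac32\Lambda,
\]
so $f\in\cC_{m,M}$. Until we fix $R$, all constants are independent of it. Put $\varrho=R^{-1}+\sqrt\delta$. If $\bar\theta\sim\pi$ and $\bar z=\Lambda^{1/2}\bar\theta$, then $\E|\bar z|^4\le C$.

\textbf{Step 2: the invariant law of the chain.} By Theorem~\ref{th:upper} and \eqref{klmc}, the second moments of $(\vartheta_k,v_k)$ are bounded. The transition density is continuous and positive. By the theorems of Krylov--Bogolyubov and Doob, the chain has an invariant law $\mu_\infty$ with finite second moments, and converges to it from every initial law. Let $(\theta,v)\sim\mu_\infty$ and $z=\Lambda^{1/2}\theta$. We claim that, for a suitable coupling with $\bar z$,
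\begin{equation}\label{aniso}
\|z-\bar z\|\le C\delta,\qquad W_2(\mathrm{Law}(v),\cN)\le C\delta .
\end{equation}
If $\gamma\le3\sqrt M$, Proposition~\ref{prop}, \eqref{check} and lower semicontinuity give $\KL(\mu_\infty|\mu_*)\le C\delta^2$. The claim then follows from Talagrand's inequality in the variables $(z,v)$. If $\gamma>3\sqrt M$, summing \eqref{diss} gives $\liminf_k(D_k+\frac12\|y_k\|^2)\le C\delta^2$. As $D_k\ge\frac12\|\Lambda^{1/2}x_k\|^2$, the claim follows from the lower semicontinuity of $W_2$.

For a function $\varphi$, write $[\varphi]=\E\varphi(z)-\E\varphi(\bar z)$. By \eqref{aniso}, $|[\varphi]|\le CL\delta$ whenever $|\nabla\varphi(z)|\le L|z|$ for all $z$.

\textbf{Step 3: the second moment is too large.} Let $G=\nabla f(\theta)$, and let $(\theta',v')$ be the next state of the chain. Then
\[
\gamma\theta'+v'=\gamma\theta+v-hG+\sqrt{2\gamma}\,W_h .
\]
Both $\gamma\theta'+v'$ and $\gamma\theta+v$ have the same law. Equating their first and second moments gives
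\begin{equation}\label{virial}
\E G=0,\qquad\E\ip{G}{\theta}-2=\frac h{2\gamma}\|G\|^2-\frac1\gamma\E\ip{G}{v}.
\end{equation}
We have $\|\nabla f(\bar\theta)\|^2=\E\Delta f(\bar\theta)=s(1+O(1/R))$. By \eqref{aniso}, it follows that $\|G\|^2=s(1+O(\varrho))$ and $\|\Lambda^{1/2}v\|^2=s(1+O(\delta))$. Since $M\psi_2\le\delta$, we also have $\psi_2\|\Lambda^{1/2}G\|\le C\sqrt{s\psi_2\delta}$. Using $\psi_1^2\le2\psi_2$, we obtain
\[
\|\Lambda^{1/2}(\theta'-\theta)\|^2=\|\Lambda^{1/2}(\psi_1v-\psi_2G)\|^2+(2\psi_2-\psi_1^2)s=2\psi_2s\,\big(1+O(\sqrt\delta)\big).
\]
Stationarity and the lower bound on $\nabla^2f$ give
\[
0=\E f(\theta')-\E f(\theta)\ge\psi_1\E\ip{G}{v}-\psi_2\|G\|^2+\tfrac12(1-C_0/R)\|\Lambda^{1/2}(\theta'-\theta)\|^2 .
\]
The leading parts of the last two terms cancel. Hence $\E\ip{G}{v}\le C\varrho s\psi_2/\psi_1\le C\varrho sh$, and \eqref{virial} yields $\E\ip{G}{\theta}-2\ge\delta(\frac14-C\varrho)$.

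Under $\pi$, the mean of $\ip{\nabla f(\theta)}{\theta}=|z|^2-R^{-2}\ip{z}{\nabla g(z)}$ equals $2$. The gradient of $R^{-2}\ip{z}{\nabla g(z)}$ has norm at most $2C_0|z|/R$. Therefore
\begin{equation}\label{heat}
[z_1^2]+[z_2^2]\ge\delta\big(\tfrac14-C\varrho\big).
\end{equation}

\textbf{Step 4: transfer to the soft coordinate.} The mean of $\partial_1f$ vanishes under both $\mu_\infty$ and $\pi$. Thus
\[
R^2[z_1]=[\partial_1g]=[z_2^2]+[r],\qquad r=\partial_1g-z_2^2 .
\]
We have $|\nabla r(z)|\le C|z|\mathbf 1_{|z|\ge R}$. On the segment from $\bar z$ to $z$, this is at most $C(|\bar z|^2/R+|z-\bar z|)$. By \eqref{aniso} and the Cauchy--Schwarz inequality, $|[r]|\le C\delta(R^{-1}+\delta)$. Combining with \eqref{heat},
\[
[z_1^2]+R^2[z_1]\ge\delta\big(\tfrac14-C\varrho\big)\ge\delta/8,
\]
once $R$ and $\delta_0$ are fixed as suitable universal constants. The left-hand side is at most $C$ times the $W_2$ distance between the laws of $z_1$ and $\bar z_1$. Since $z_1=\sqrt{2m}\,\theta_1$, the $W_2$ distance between the laws of $\theta_1$ and $\bar\theta_1$ is at least $c\delta/\sqrt m$.

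\textbf{Step 5: general $p$ and $\delta$.} For $p\ge2$, take the sum of $\lfloor p/2\rfloor$ copies of this potential acting on disjoint pairs of coordinates, and add $m\theta_p^2/2$ if $p$ is odd. Each pair evolves as a two-dimensional KLMC chain. The squared $W_2$ distance is at least the sum of the squared distances between the marginals of the pairs, and it is lower semicontinuous. This proves (a) for $\delta\le\delta_0$.

Set $\varkappa_0=24/\delta_0$. If $\delta_0<\delta\le6$, we apply this result with $M$ replaced by $M'=M\delta_0/\delta$, which satisfies $4m\le M'\le M$. If $\delta>6$, we apply (b).\qed

\section{Proof of the bounds in relative entropy}\label{sec:proof2}

Let $\gamma=\beta=\sqrt m$, and assume that $\KL(\nu_0|\pi)<\infty$. Since $H_v(0)=q(0)=0$, we have $\cL(0)\le\frac43\KL(\nu_0|\pi)$. Also $H_x\le\cL$ by \eqref{equiv}. The bound for the KLMC is thus Proposition~\ref{prop} with $t_0=0$, combined with \eqref{check}.

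We turn to the KLMC2. Consider an eigenvector of $\nabla^2f(X_\tau)$, with eigenvalue $\lambda\in[m,M]$. In this direction, the noise in $(X_t,V_t)$ is $\sqrt{2\gamma}\int_\tau^t(a_\lambda,a_\lambda')(t-s)\,dW_s$, where $a_\lambda=\psi_1-\lambda\,\psi_1*\psi_1$ and $*$ is the convolution of functions on $[0,\infty)$. Since $a_\lambda(0)=0$ and $a'_\lambda(0)=1$, the functions $a_\lambda$ and $a_\lambda'$ are linearly independent on every interval $[0,r]$. By compactness of $[m,M]$, the process is regular.

The vector in parentheses in \eqref{klmc2} equals $X_t-X_\tau+\int_\tau^t\psi_1(t-s)G_s\,ds$. Taylor's formula therefore gives
\[
|e_t|\le\min\Big(\frac{M_2}2|X_t-X_\tau|^2,\;M|X_t-X_\tau|\Big)+Mh\int_\tau^t\big(|\nabla f(X_s)|+|e_s|\big)\,ds .
\]
Let $U_s\sim\cN$ be the optimal transport image of $V_s$, so that $\|V_s-U_s\|^2\le2H(s)$. Then $|X_t-X_\tau|\le I_1+I_2$, with $I_1=\int_\tau^t|U_s|\,ds$ and $I_2=\int_\tau^t|V_s-U_s|\,ds$. Distinguishing the cases $I_2\le I_1$ and $I_2>I_1$, we see that the minimum above is at most $2M_2I_1^2+2MI_2$. By Minkowski's inequality,
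\[
\|I_1^2\|\le2h^2p,\qquad\|I_2\|\le\int_\tau^t\sqrt{2H(s)}\,ds .
\]

To bound the gradient, normalize $\min f=0$. Convexity and a dilation around the minimizer give $\int e^{-f/2}\le2^p\int e^{-f}$. The variational formula for the entropy then gives $\E f(X_s)\le2H(s)+2p$. Hence $\|\nabla f(X_s)\|^2\le2M\,\E f(X_s)\le4M(H(s)+p)$.

We collect these bounds and take the supremum over $[\tau,t]$. Since $Mh^2\le1/2$, the term containing $e_s$ can be absorbed, and we obtain
\[
\|e_t\|\le CQh^2+CM\int_\tau^t\sqrt{H(s)}\,ds .
\]
As $\Gamma_t\le\|e_t\|^2/(2m)$ and $\gamma^2=m$, it follows that
\[
\cE_t\le\frac{\|e_t\|^2}{\gamma}\le\gamma\,\frac{CQ^2h^4}{m}+\frac{C\gamma\delta^2}{h}\int_\tau^tH(s)\,ds .
\]
For $\delta\le c$, this is \eqref{cond} with $B=CQ^2h^4/m$. Proposition~\ref{prop} completes the proof of Theorem~\ref{th:kl}.\qed

\end{document}
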